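\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}

\title{Uniform Kazhdan constants for elementary groups:\\
two extra generators suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a ring with $1$, and suppose that $EL_d(R)$ has Kazhdan constant
$\ep_0$ with respect to a finite generating set. We show that for every $n>d$,
adding two explicit block diagonal matrices to this set gives a generating set
of $EL_n(R)$ with Kazhdan constant $\ep_0/144$. This is a short proof of
Hadad's uniformity theorem. It needs no assumption on the stable range, and the
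constants do not involve the number of generators of $R$.
\end{abstract}

\section{Introduction}

Call $(k,\ep)$, where $\ep>0$, a \emph{Kazhdan constant} for a group $\Gamma$ if
some generating set $S$ with at most $k$ elements has the following property.
Whenever a unitary representation of $\Gamma$ has a unit vector $v$ with
$\|gv-v\|\le\ep$ for all $g\in S$, it has a non-zero invariant vector. We then
also call $\ep$ a Kazhdan constant with respect to $S$.

Shalom \cite{Sh1} and Kassabov \cite{Kas2} estimated the Kazhdan constant of
$SL_n(\Z)$ with respect to the elementary generators. Its order of magnitude is
$n^{-1/2}$. Hadad \cite{Ha} discovered that other generating sets keep both $k$
and $\ep$ under control as $n$ grows. We reprove this in the following form.

\begin{thm}\label{main_z}
For some $\ep>0$, the pair $(8,\ep)$ is a Kazhdan constant for all the groups
$SL_n(\Z)$, $n\ge3$.
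\end{thm}

As in \cite{Ha}, this is a special case of a statement about general rings.

\begin{thm}\label{main}
Let $R$ be an associative ring with $1$ and let $d\ge2$. If $(k_0,\ep_0)$ is a
Kazhdan constant for $EL_d(R)$, then $(k_0+2,\ \ep_0/144)$ is a Kazhdan constant
for $EL_n(R)$ for every $n\ge d$.
\end{thm}

The main theorem of \cite{Ha} assumes in addition that $R$ is generated by $l$
elements and has stable range $r\le d-1$. It concludes that the groups $EL_n(R)$,
$n\ge d$, have a common Kazhdan constant $(k(k_0,l),\ep(\ep_0,l))$. Since
$r\ge1$, Theorem \ref{main} contains that result. Theorem \ref{main_z} is the
case $R=\Z$, $d=3$: we have $SL_n(\Z)=EL_n(\Z)$, and $SL_3(\Z)$ has property
$(T)$ \cite{Kaz} and is generated by six elementary matrices.

Ershov and Jaikin-Zapirain \cite[Theorem 1.1]{EJ} proved that $EL_3(R)$ has
property $(T)$ for every finitely generated ring $R$ with $1$. Their theorem
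plays no part in our proof, but it supplies the hypothesis of
Theorem \ref{main} in general.

\begin{cor}\label{cor}
For every finitely generated ring $R$ with $1$, the groups $EL_n(R)$, $n\ge3$,
have a common Kazhdan constant.
\end{cor}

The earlier proofs that we know of use Kassabov's device \cite{Kas1} of viewing
$EL_{Nm}(R)$ as $EL_N(M_m(R))$ with $N$ fixed. They rely on his relative property
$(T)$ theorem for non-commutative rings, and they treat separately the ranks not
divisible by $N$. Hadad completes the argument with a bounded factorization,
obtained from the stable range, stability of $K_1$ and commutator identities.
Today one can replace this factorization by property $(T)$ for $EL_N$ of a free
ring. That was proved in \cite{EJ} by a spectral criterion for graphs of groups,
and more simply by Mimura \cite{Mi} using ultraproducts of affine actions. For
large $N$ there is a further proof by Sauer and Schesler \cite{SS}.

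Our proof of Theorem \ref{main} uses none of these tools. Its only input is the
spectral theorem for a bounded self-adjoint operator. Lemma \ref{spread} spreads
almost invariance from a single matrix entry to the whole first row, and likewise
to the first column. Proposition \ref{gap} shows that this row and this column
detect invariant vectors.

Both parts have antecedents. Lemma \ref{spread} is a disjoint translates argument
in the tradition of Burger \cite{Bu}, Shalom \cite{Sh1} and Kassabov \cite{Kas1},
and its filtration plays the role of Shalom's valuation. Statements like
Proposition \ref{gap} were first proved for all rings in \cite{EJ}. Step 1 of our
proof of it is a linear form of an argument of Shalom \cite{Sh2}, which Ozawa
made quantitative (see \cite[\S12.1]{BO} and \cite[\S1.2]{EJ}); we claim no
novelty for that step. The idea of bringing in a second copy of $EL_{n-1}(R)$,
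in place of a bounded factorization, is Mimura's \cite{Mi}. What appears to be
new is the use of the two staggered matrices $s,t$ defined below, and the
comparison of two operators in Step 2, which does the work of the ultraproducts.

\section{Background}

\subsection{Property $(T)$}

Fix a unitary representation of a group $\Gamma$ on a Hilbert space $\cH$. For a
subgroup $H$, let $P_H$ be the orthogonal projection onto the space $\cH^H$ of
$H$-fixed vectors, and put $Q_H=1-P_H$. Clearly $Q_H\le Q_K$ if $H\le K$, and
$gP_Hg^{-1}=P_{gHg^{-1}}$. A bounded operator that commutes with $H$ preserves
$\cH^H$, as does its adjoint, so it commutes with $P_H$. The following facts are
standard.

\begin{lem}\label{basic}
Let $H,K\le\Gamma$ and $v\in\cH$.
\begin{enumerate}
\item[(a)] If $K$ normalizes $H$, then $P_HP_K=P_KP_H=P_{HK}$.
\item[(b)] $\|hv-v\|\le2\|Q_Hv\|$ for all $h\in H$.
\item[(c)] If $\ep_0$ is a Kazhdan constant for $H$ with respect to $S_0$, then
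$\ep_0\|Q_Hv\|\le\max_{h\in S_0}\|hv-v\|$.
\item[(d)] If $\sup_{h\in H}\|hv-v\|<\sqrt2\,\|v\|$, then $P_Hv\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $P_H$ commutes with $K$, hence with $P_K$, so the product is the
projection onto $\cH^H\cap\cH^K$. For (b) and (c), note that
$hv-v=hQ_Hv-Q_Hv$ and that $Q_H\cH$ has no non-zero $H$-fixed vector. In (d),
$\operatorname{Re}\langle hv,v\rangle\ge c$ for some $c>0$ and all $h\in H$. The
shortest vector in the closed convex hull of $Hv$ is therefore an $H$-fixed
vector that is not orthogonal to $v$.
\end{proof}

\subsection{The group $EL_n(R)$}

Throughout, $R$ is an associative ring with $1\ne0$. For $i\ne j$ and $x\in R$,
let $e_{ij}(x)$ be the identity matrix with $x$ inserted in position $(i,j)$, and
put $X_{ij}=\{e_{ij}(x):x\in R\}$. The subgroups $X_{ij}$ generate $EL_n(R)$, and
\begin{equation}\label{comm}
e_{ij}(x)=e_{im}(x)\,e_{mj}(1)\,e_{im}(-x)\,e_{mj}(-1)
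\qquad(i,j,m\text{ distinct}).
\end{equation}
From now on $n\ge3$ and $\Gamma=EL_n(R)$. The first row and the first column
give two abelian subgroups
\[
A=X_{12}X_{13}\cdots X_{1n},\qquad B=X_{21}X_{31}\cdots X_{n1},
\]
which together generate $\Gamma$, by \eqref{comm}. The matrix
\[
\tau=e_{12}(-1)\,e_{21}(1)\,e_{12}(-2)=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}
\]
satisfies $\tau^3=1$. Our two extra generators are
\[
s=\operatorname{diag}(1,\tau,\tau,\dots),\qquad
t=\operatorname{diag}(1,1,\tau,\tau,\dots),
\]
where a final entry $1$ is added if one coordinate is left over. Thus
$s,t\in\Gamma$ and $s^3=t^3=1$. For each $3\le j\le n$, the coordinates $j-1,j$
carry a block $\tau$ of $s$ if $j$ is odd, and of $t$ if $j$ is even.

\section{Proof of Theorem \ref{main}}

\begin{lem}\label{spread}
The group $A$ is contained in $\langle X_{12},s,t\rangle$. If $v$ is a vector in
a unitary representation of $\Gamma$ with $\|sv-v\|\le\delta$ and
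$\|tv-v\|\le\delta$, then
\[
\|Q_Av\|\le6\,\|Q_{X_{12}}v\|+9\delta .
\]
Both statements remain true with $B,X_{21}$ in place of $A,X_{12}$.
\end{lem}

\begin{proof}
Put $A_1=\{1\}$ and $A_j=X_{12}\cdots X_{1j}$. Let $g\in\{s,t\}$, and let $J_g$
be the set of $j$ for which the coordinates $j-1,j$ carry a block $\tau$ of $g$.
For $j\in J_g$,
\begin{equation}\label{block}
g\text{ normalizes }A_{j-2}\text{ and }A_j,\qquad
A_{j-1}\cdot gA_{j-1}g^{-1}=A_j .
\end{equation}
Indeed, conjugation by $g$ acts on the rows in $A$ block by block, and in the
coordinates $j-1,j$ it sends $(x,0)$ to $(x,0)\tau^{-1}=(-x,x)$. For the columns
in $B$ it sends $(x,0)^T$ to $\tau(x,0)^T=(0,x)^T$, so the analogue of
\eqref{block} holds for $B$. The rest of the proof is the same for the two
groups. By \eqref{block} and induction on $j$, we have
$A_j\le\langle X_{12},s,t\rangle$.

Write $P_j=P_{A_j}$. The projections $E_j=P_{j-1}-P_j$, $2\le j\le n$, are
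mutually orthogonal and add up to $Q_A$. Setting $F_g=\sum_{j\in J_g}E_j$, we get
an orthogonal decomposition
\[
Q_A=Q_{X_{12}}+F_s+F_t .
\]
We claim that $F_g\cdot gF_gg^{-1}=0$. The projections $P_{j-2}-P_j$,
$j\in J_g$, are mutually orthogonal, commute with $g$, and dominate the
respective $E_j$. Hence $E_i\cdot gE_jg^{-1}=0$ for distinct $i,j\in J_g$. For
$i=j$, \eqref{block} and Lemma \ref{basic}(a) give
$P_{j-1}\cdot gP_{j-1}g^{-1}=P_j$, so
\[
E_j\cdot gE_jg^{-1}=(P_{j-1}-P_j)(gP_{j-1}g^{-1}-P_j)=P_j-P_j-P_j+P_j=0 .
\]
This proves the claim. Since $g^3=1$, the three projections $g^{-m}F_gg^m$,
$m\in\{-1,0,1\}$, are mutually orthogonal.

Let $w=Q_Av$. By this orthogonality, $\|F_gg^mw\|\le\|w\|/\sqrt3$ for some
$m\in\{-1,0,1\}$. As $g$ commutes with $Q_A$, we also have
$\|g^mw-w\|\le\delta$. Thus $\|F_gw\|\le\|w\|/\sqrt3+\delta$ for both $g=s$ and
$g=t$, and
\[
\|w\|\le\|Q_{X_{12}}v\|+\sqrt2\Bigl(\frac{\|w\|}{\sqrt3}+\delta\Bigr)
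\le\|Q_{X_{12}}v\|+\frac56\|w\|+\frac32\delta .
\]
Rearranging gives the stated bound.
\end{proof}

\begin{prop}\label{gap}
If a unitary representation $(\rho,\cH)$ of $\Gamma$ has no non-zero invariant
vector, then
\[
\|Q_Av\|^2+\|Q_Bv\|^2\ge\tfrac1{16}\|v\|^2\qquad\text{for all }v\in\cH .
\]
\end{prop}

\begin{proof}
Let $U^+$ and $U^-$ be the groups of upper and lower unitriangular matrices, and
let $L$ and $L'$ be the copies of $EL_{n-1}(R)$ in the lower right and upper left
corners. Put
\[
\Delta=Q_A+Q_B,\qquad D=Q_{U^+}+Q_{U^-}.
\]
For a positive operator $T$, let $V(T)$ be its spectral subspace for the interval
$[0,\frac1{16})$. We have to show that $V(\Delta)=0$.

\medskip\noindent\emph{Step 1: $V(\Delta)\subseteq\cH^L$.}
Fix distinct $i,j\ge2$, and let $0\ne u\in V(\Delta)$. By \eqref{comm} with
$m=1$, every $h\in X_{ij}$ is a product of two elements of $A$ and two elements
of $B$. By Lemma \ref{basic}(b),
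\[
\sup_{h\in X_{ij}}\|hu-u\|\le4\|Q_Au\|+4\|Q_Bu\|
\le4\sqrt2\,\langle\Delta u,u\rangle^{1/2}<\sqrt2\,\|u\| .
\]
By Lemma \ref{basic}(d), $P_{X_{ij}}$ is therefore injective on $V(\Delta)$.
Now $L$ normalizes $A$ and $B$, so it commutes with $\Delta$. Hence $Q_{X_{ij}}$
commutes with $\Delta$ and preserves $V(\Delta)$. The space
$Q_{X_{ij}}V(\Delta)$ thus lies in $V(\Delta)$ and is killed by $P_{X_{ij}}$, so
it is zero. Consequently each $X_{ij}$ with $i,j\ge2$ fixes $V(\Delta)$
pointwise, and these groups generate $L$.

\medskip\noindent\emph{Step 2: $V(D)=V(\Delta)$.}
We have $U^+=A\,(U^+\cap L)$ and $U^-=B\,(U^-\cap L)$. By Lemma \ref{basic}(a),
$P_{U^+}=P_A$ and $P_{U^-}=P_B$ on $\cH^L$. So $D$ and $\Delta$ agree on $\cH^L$.
This subspace is invariant under $\Delta$, so it and its orthogonal complement
are invariant under both operators. On the complement,
\[
D\ge\Delta\ge\tfrac1{16},
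\]
where the first inequality holds because $A\le U^+$ and $B\le U^-$, and the
second is Step 1. Hence $V(D)$ and $V(\Delta)$ both lie in $\cH^L$, where the two
operators coincide.

\medskip\noindent\emph{Step 3: symmetry.}
Steps 1 and 2 show that $V(D)\subseteq\cH^L$. Reversing the order of the $n$
coordinates is an automorphism $\theta$ of $\Gamma$ which interchanges $U^+$ with
$U^-$, and $L$ with $L'$. The representation $\rho\circ\theta$ has the same
operator $D$, so $V(D)\subseteq\cH^{L'}$ as well. The groups $L$ and $L'$ contain
every $X_{ij}$ except $X_{1n}$ and $X_{n1}$, so they generate $\Gamma$ by
\eqref{comm}. Therefore $V(\Delta)=V(D)\subseteq\cH^\Gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $n>d$, so $n\ge3$. Let $H$ be the copy of $EL_d(R)$ in the
upper left corner of $\Gamma$. Let $S_0$ be a generating set of $H$ with
$|S_0|\le k_0$ and Kazhdan constant $\ep_0$. Note that $\ep_0\le2$: the
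non-trivial group $H$ has a non-zero representation without invariant vectors,
and no unit vector is moved by more than $2$. Put
\[
S=S_0\cup\{s,t\}.
\]
Since $X_{12},X_{21}\le H$, Lemma \ref{spread} shows that $\langle S\rangle$
contains $A$ and $B$. So $S$ generates $\Gamma$.

Let $v$ be a unit vector in a unitary representation of $\Gamma$, with
$\|gv-v\|\le\ep_0/144$ for all $g\in S$. By Lemma \ref{basic}(c),
\[
\|Q_{X_{12}}v\|,\ \|Q_{X_{21}}v\|\ \le\ \|Q_Hv\|\ \le\ \tfrac1{144}.
\]
Lemma \ref{spread}, with $\delta=2/144$, bounds both $\|Q_Av\|$ and $\|Q_Bv\|$ by
$(6+18)/144=1/6$. Hence
\[
\|Q_Av\|^2+\|Q_Bv\|^2\le\tfrac1{18}<\tfrac1{16},
\]
and by Proposition \ref{gap} the representation has a non-zero invariant vector.
\end{proof}

\begin{rem}
The hypothesis on $EL_d(R)$ served only to make $Q_{X_{12}}v$ and $Q_{X_{21}}v$
small. For a finitely generated ring $R$, the same is achieved by Kassabov's
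relative property $(T)$ \cite[Lemma 1.1]{Kas1}. It provides a finite generating
set of $EL_3(R)$ and a constant $C$ such that, if this set moves a vector by at
most $\delta$, then every elementary matrix in $EL_3(R)$ moves it by at most
$C\delta$. With that input, the argument above also proves
Corollary \ref{cor} without appeal to \cite{EJ}.
\end{rem}

\end{document}
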